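\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\br}{\overline\rho}
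\newcommand{\bk}{\overline\kappa}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Two residual representations from one newform]{Residual Galois representations with the same semi-simplification arising from one newform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be odd, and let $\br_1,\br_2$ be non-split extensions, in opposite directions, of the trivial character and an odd modulo $p$ character of $\Gamma_\Q$. Gee and Pozzi asked when they are the reductions of two lattices in the Galois representation of a single eigenform. We give a necessary and sufficient condition in the form of a local-global principle. It holds for every odd character if $p\ge5$, and under one assumption, which cannot be removed, if $p=3$. We deduce that a single newform of weight $2$ exists under explicit local hypotheses, and that for every $p$ and every odd character some pairs come from no eigenform.
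\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ramakrishna's method \cite{Ram02} lifts an odd irreducible two-dimensional residual representation to a geometric one, at the cost of some auxiliary ramification. Hamblen and Ramakrishna \cite{HR08}, and later Fakhruddin, Khare, and Patrikis \cite{FKP21,FKP22}, extended it to reducible representations. Combined with modularity theorems \cite{SW99,Pan22}, it shows that most odd reducible representations of $\Gamma_\Q$ are reductions of a lattice in the representation attached to a newform. By Ribet's lemma \cite{Rib76}, such a newform has two non-split reductions, with the characters in opposite orders. The method prescribes one of them. Here we determine when both can be prescribed.

Let $p$ be an odd prime, $F$ a totally real field with absolute Galois group $\Gamma$, and $\chi:\Gamma\to\overline\F_p^\times$ a totally odd character. Let $b_\pm\in Z^1(\Gamma,\overline\F_p(\chi^{\pm1}))$ be cocycles with non-zero classes, and put
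\[
\br_1=\mat{\chi}{b_+}01,\qquad \br_2=\mat1{\chi b_-}0\chi .
\]
We say that $\rho:\Gamma\to\GL_2(E)$, with $E/\Q_p$ finite, \emph{realizes the pair} if two stable lattices in $E^2$ have reductions isomorphic over $\overline\F_p$ to $\br_1$ and $\br_2$. For $F=\Q$, a cuspidal eigenform realizes the pair if one of its $p$-adic representations does.

\begin{quest}[Gee, Pozzi; see {\cite[Question 1.2]{Nik25}}]\label{question}
For $F=\Q$, which pairs are realized by an eigenform?
\end{quest}

The closest earlier result is due to Nikoloski \cite[Theorem B]{Nik25}. For $p\ge5$ and $\chi\ne\bk^{\pm1}$, where $\bk$ is the modulo $p$ cyclotomic character, it gives two newforms of equal weight, level, and Neben character, one for each $\br_i$. Question \ref{question} is left open there. To state our answer, let $\m$ be the maximal ideal of $\overline\Z_p$. Call a local representation at a place above $p$ \emph{regular} if it is de Rham with distinct Hodge--Tate weights.

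\begin{defn}
A \emph{gluing} of the pair is a representation
\[
\rho_0=\mat{\psi_1}{tb_+}{t\chi b_-}{\psi_2}:\Gamma\longrightarrow\GL_2(\overline\Z_p/t\m),
\]
where $0\ne t\in\m$ and $\psi_1,\psi_2:\Gamma\to(\overline\Z_p/t\m)^\times$ are characters lifting $\chi$ and $1$. It is \emph{admissible} if there is a finitely ramified character $\mu:\Gamma\to\overline\Z_p^\times$ such that, at every finite place, $\rho_0$ has a local lift to $\GL_2(\overline\Z_p)$ with determinant $\mu$, which is regular if the place divides $p$.
\end{defn}

Every choice of $t,\psi_1,\psi_2$ defines a gluing. Thus the global data in this definition are abelian, and only finitely many places impose a condition on them.

\begin{assump}\label{assumption}
If $\chi=\bk=\bk^{-1}$, then the fields cut out by $\br_1$ and $\br_2$ intersect in $F(\mu_p)$.
\end{assump}

Over $\Q$ this assumption is empty unless $p=3$ and $\chi=\bk$.

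\begin{theorem}[See Theorems \ref{padic} and \ref{modular}]\label{A}
Under Assumption \ref{assumption}, the pair is realized by a finitely ramified representation which is regular above $p$ if and only if it has an admissible gluing. If $F=\Q$, it is realized by an eigenform if and only if it has an admissible gluing.
\end{theorem}

As in \cite{FKP21,FKP22}, the proof has two steps. In \S3 we construct an infinitely ramified lift with controlled local behavior. This is usually done by the doubling method of \cite{KLR05}. We use instead that a gluing is residually split. At each stage we correct the diagonal entries first. We then correct the other entries using primes whose Frobenius is close to complex conjugation, as introduced by Thorne \cite{Tho16}, and the second correction does not disturb the first. When $\chi=\bk^{\pm1}$, some dual cohomology classes are invisible at all the auxiliary primes. We make them harmless by twisting $\psi_1$ and $\psi_2$ by a character of large $p$-power order. In \S4 we make the ramification finite by a version of the relative deformation method of \cite{FKP21}. Lifts of representations modulo $p^n$, including reducible ones with $\chi\ne\bk^{\pm1}$, are also studied by Nikoloski and Patrikis \cite{NP26}. We do not use their results.

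Now let $F=\Q$. Theorem \ref{A} leads to explicit statements. Consider the following conditions at a prime $\ell$.
\begin{enumerate}
\item[(a)] One of $\br_1,\br_2$ is split on the decomposition group at $\ell$.
\item[(b)] Both $\br_1$ and $\br_2$ are unramified at $\ell$.
\item[(c)] $\ell=p$, the character $\chi$ is ramified at $p$, and neither $\br_1$ nor $\br_2$ is tr\`es ramifi\'e.
\end{enumerate}
One of (a), (b) holds automatically unless $\ell=p$ or $\ell\equiv\pm1\pmod p$. We write $[\,\cdot\,]$ for the Teichm\"uller lift.

\begin{theorem}[See Theorem \ref{positive}]\label{B}
Let $p$ be any odd prime and $\chi$ any odd character. If every prime satisfies (a), (b), or (c), then a single newform of weight $2$ and Neben character $[\chi\bk^{-1}]$ realizes the pair.
\end{theorem}

Some hypothesis is necessary. Let $\Sigma_\pm$ be the set of primes $\ell\ne p$ at which the class of $b_\pm$ is ramified, and let $\tau_\ell$ be a generator of tame inertia.

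\begin{theorem}[See Theorem \ref{quadratic}]\label{C}
If an eigenform realizes the pair, then the class of $b_+(\tau_\ell)b_-(\tau_\ell)$ in $\overline\F_p^\times/(\F_p^\times)^2$ is the same for all $\ell\in\Sigma_+\cap\Sigma_-$ with $\ell\equiv-1\pmod p$. The converse holds under Assumption \ref{assumption} if every $\ell\not\equiv-1\pmod p$ satisfies (a) or (b). For every $p$ and $\chi$ there are pairs realized by no eigenform.
\end{theorem}

For example, let $p=5$ and let $\chi$ be the character of $\Q(i)$. The ring class characters of $\Q(i)$ of order $5$ and conductors $19$ and $59$ give classes $u_{19},u_{59}\in H^1(\Gamma,\F_5(\chi))$. For $x\in\overline\F_5^\times$, the pair $b_+=u_{19}+u_{59}$, $b_-=u_{19}+xu_{59}$ is realized by an eigenform if and only if $x=\pm1$.

Cup and Massey products of $b_+$ and $b_-$ are familiar obstructions in the study of Eisenstein congruences; see \cite{HPWW26}. Theorem \ref{cup} gives an explicit criterion in a range where $b_+\cup b_-\ne0$, and there the obstruction is global. Theorem \ref{sharp} shows that Theorem \ref{A} is false without Assumption \ref{assumption}. We give no criterion for the pairs excluded by that assumption. Nor do we classify in general the gluings which have a regular lift at $p$.

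\section{Notation}

All representations and cochains are continuous. For a finite set $T$ of finite places, $\Gamma_T$ is the largest quotient of $\Gamma$ unramified outside $T$ and infinity. We write $\Gamma_\nu$ for a decomposition group at $\nu$. For $\nu\nmid p$, its tame quotient with pro-$p$ inertia has generators $\sigma_\nu,\tau_\nu$ with $\sigma_\nu\tau_\nu\sigma_\nu^{-1}=\tau_\nu^{N(\nu)}$. We fix a complex conjugation $c$ and change $b_\pm$ by coboundaries so that $b_\pm(c)=0$. The cyclotomic character is $\kappa$, of Hodge--Tate weight $1$, and $v$ is the valuation with $v(p)=1$.

We choose auxiliary places $q$ by the Chebotarev density theorem. To say that $\sigma_q$ is \emph{close to} $g\in\Gamma$ means that $q$ is a new place, and that its decomposition group is chosen so that $\sigma_q$ and $g$ agree in a sufficiently large finite quotient of $\Gamma$ unramified at $q$. In particular they agree under all the finitely many finite-valued representations and cocycles already in use.

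Let $\cO$ be the ring of integers of a finite extension $E/\Q_p$, with uniformizer $\varpi$ and residue field $k$. For a finite $\cO[\Gamma]$-module $W$ we write $W^*$ for its Tate dual and $\langle\ ,\ \rangle$ for the local pairings. An element has \emph{order} $\varpi^i$ if its annihilator is $(\varpi^i)$. Put
\[
X_+=\mat0100,\quad X_0=\mat100{-1},\quad X_-=\mat0010,\quad Y(w)=\mat w1{-w^2}{-w}.
\]
For $w\in\cO$, both $Y(w)$ and its transpose are $\GL_2(\cO)$-conjugate to $X_+$.

Fix a determinant $\mu$. At a place $q\nmid p$ where $\mu$ is unramified, a representation is \emph{special} if it is $\GL_2(\cO)$-conjugate to a tame representation
\[
r_{x,x'}:\quad\sigma_q\mapsto\mat{N(q)a}x0a,\qquad\tau_q\mapsto\mat1{x'}01,\qquad N(q)a^2=\mu(\sigma_q).
\]
Its \emph{defect} is the largest $s$ such that it is scalar modulo $\varpi^s$. If $N(q)\equiv\mu(\sigma_q)\equiv1$ modulo $y\in\varpi\cO$ and $Y$ is conjugate to $X_+$, then for all $x,x'\in\cO$ there is a special $r$ with $r(\sigma_q)\equiv1+xY\pmod y$ and $r(\tau_q)=1+x'Y$.

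Let $r:\Gamma_\nu\to\GL_2(\cO)$ have determinant $\mu$, and be regular if $\nu\mid p$. Consider the lifting ring of its reduction with determinant $\mu$, and with the Hodge and inertial types of $r$ if $\nu\mid p$. Its generic fiber is generically formally smooth of pure dimension $d_\nu$, where $d_\nu=3$ if $\nu\nmid p$ and $d_\nu=3+[F_\nu:\Q_p]$ otherwise \cite{Kis08,BG19}. We call $r$ \emph{smooth} if it is a formally smooth point. Any $r$ can be approximated arbitrarily well by smooth points defined over finite extensions of $\cO$ \cite[Lemma 4.9]{FKP21}.

\section{Infinitely ramified lifts}

\subsection{Set-up}

\begin{lem}\label{lattices}
A representation $\rho:\Gamma\to\GL_2(E)$ realizes the pair if and only if it is conjugate over $\overline\Q_p$ to a lift of a gluing. It is then absolutely irreducible and totally odd.
\end{lem}
\begin{proof}
In either case we can choose a basis in which $\rho(c)=\diag(-1,1)$. Every stable lattice is the sum of its intersections with the two axes, and an isomorphism between its reduction and $\br_i$ respects the eigenlines of $c$. If $\rho$ realizes the pair, we can therefore rescale the basis over $\overline\Q_p$ so that the two lattices give
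\[
\mat AB{\pi C}D\quad\text{and}\quad\mat A{\pi B}CD,\qquad (A,B,C,D)\equiv(\chi,b_+,\chi b_-,1)\pmod\m,
\]
with $0\ne\pi\in\m$. Put $t^2=\pi$. Then $\rho$ is conjugate to $\smat A{tB}{tC}D$, and $A,D$ are characters modulo $t^2$. This is a lift of a gluing.

Conversely, a lift of a gluing can be conjugated, without changing the gluing, so that $c$ acts diagonally. It is then a diagonal conjugate of $\rho$. Rescale the basis over $E$ so that the upper right entries of $\rho$, respectively the lower left entries, generate the unit ideal. This gives the two lattices. A stable line would be an axis, which is impossible since $b_\pm\neq0$.
\end{proof}

In the rest of \S3 and in \S4 we impose Assumption \ref{assumption} and fix an admissible gluing $\rho_0$ with determinant $\mu$. Let $S$ contain the places above $p$ and those at which $\rho_0$ or $\mu$ ramifies. By Lemma \ref{sha} we may assume that $\Sha^1$ and $\Sha^2$ of $\overline\F_p(\chi^{\pm1})$ vanish for every $\Gamma_T$ with $T\supseteq S$. Choose smooth local lifts at the places of $S$.

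Choose a coefficient ring $\cO_0$, with uniformizer $\varpi_0$ and at least four elements in its residue field, over which $t,\psi_i,b_\pm,\mu$ and these lifts are defined. Then $\rho_0$ is defined modulo $t\varpi_0$, and the local lifts are congruent to it modulo $t\varpi_0$. Choose a $p$-power root of unity $\zeta$ of such large order that
\[
\lambda^8\mid\varpi_0,\qquad\text{where }\lambda=\zeta-1,
\]
and put $\cO=\cO_0[\zeta]$. Then $\lambda^8$ divides $t$ and $p$, and $\cO/\lambda^8$ is a $k$-algebra in which $\psi_1=\chi$, $\psi_2=1$, and $\kappa=\bk$. The ring $\cO$ will not be enlarged again.

\begin{defn}
A \emph{system modulo $z$} consists of a finite set $T\supseteq S$, a representation $\rho:\Gamma_T\to\GL_2(\cO/z)$, and lifts $r_\nu:\Gamma_\nu\to\GL_2(\cO)$ of $\rho|_{\Gamma_\nu}$ for $\nu\in T$, all with determinant $\mu$. We require $r_\nu$ to be smooth for $\nu\in S$, and unramified or special for $\nu\notin S$. A second system, possibly with another modulus, is a \emph{$y$-modification} of the first if $T\subseteq T'$, $\rho'\equiv\rho\pmod y$, and for $\nu\in T$ the lift $r'_\nu$ is conjugate to $r_\nu$ by a matrix congruent to $1$ modulo $y$.
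\end{defn}

\begin{lem}\label{cprime}
Let $j\le8$ and $t\mid y$. Let $\rho:\Gamma\to\GL_2(\cO/y\lambda^j)$ have determinant $\mu$, be diagonal modulo $\lambda^j$, and reduce to $\chi\oplus1$. Let $\sigma_q$ be close to $cg$, where $\rho(g)=1$ and $\kappa(g)\equiv1\pmod{y\lambda^j}$. Let $h=h_+X_++h_-X_-$ be a cocycle on $\Gamma_q$ with values in $\mathfrak{sl}_2(\cO/\lambda^j)$, such that $h_+$ or $h_-$ is unramified. Then $(1+yh)\rho|_{\Gamma_q}$ has a special lift of defect $0$.
\end{lem}
\begin{proof}
The involution $\rho(\sigma_q)=\rho(c)$ anticommutes with $h(\sigma_q)$ modulo $\lambda^j$. Hence $(1+yh(\sigma_q))\rho(\sigma_q)$ is an involution. It is conjugate to $\diag(-1,1)$ by a matrix congruent to $1$ modulo $\lambda^j$. This conjugation fixes $1+yh(\tau_q)$, which is upper or lower unipotent. Since $N(q)\equiv\mu(\sigma_q)\equiv-1\pmod{y\lambda^j}$, we obtain the reduction of some $r_{0,x'}$, after interchanging the basis vectors if necessary.
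\end{proof}

\subsection{Lifting modulo $t\lambda^8$}

\begin{prop}\label{twist}
After adding two places to $S$, there is a system modulo $t\lambda^8$ with
\[
\rho=\bigl(1+t(B_+X_++B_-X_-)\bigr)\diag(\psi_1\epsilon^{1/2},\psi_2\epsilon^{-1/2}),
\]
where $\epsilon:\Gamma\to\langle\zeta\rangle$ is a surjective character and $B_\pm\equiv b_\pm\pmod\lambda$. At the original places of $S$, its local lifts are conjugate to the chosen ones. For each sign and each $x\in\lambda\cO$, there is $q\in T\setminus S$ with $\rho(\tau_q)=1+txX_\pm$.
\end{prop}
\begin{proof}
Let $\sigma_q$ be close to $1$. Lemma \ref{duality}(2) gives a character $\epsilon_q:\Gamma_{S\cup q}\to\langle\zeta\rangle$ which is trivial on $\Gamma_\nu$ for $\nu\in S$ and has $\epsilon_q(\tau_q)=\zeta$. Write $\epsilon_q\equiv1+\lambda e_q\pmod{\lambda^2}$ with $e_q$ valued in $\F_p$. The cocycles $e_q\cup b_\pm$ vanish on $\Gamma_\nu$ for $\nu\in S\cup q$. So there are $k$-valued cochains $\beta_{\pm,q}$ on $\Gamma_{S\cup q}$ with $d\beta_{\pm,q}=\mp e_q\cup b_\pm$. Their restrictions to the groups $\Gamma_\nu$, $\nu\in S$, are cocycles, for which there are finitely many possibilities. Choose $q_1\ne q_2$ giving the same restrictions, and put
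\[
\epsilon=\epsilon_{q_1}/\epsilon_{q_2},\qquad S'=S\cup\{q_1,q_2\},\qquad W_\pm=(\cO/\lambda^8)\bigl((\chi\epsilon)^{\pm1}\bigr).
\]
Then $b'_\pm=b_\pm+\lambda(\beta_{\pm,q_1}-\beta_{\pm,q_2})$ is a cocycle on $\Gamma_{S'}$ with values in $W_\pm/\lambda^2$. It equals $b_\pm$ on $\Gamma_\nu$ for $\nu\in S$, and its values on $\Gamma_{q_1}$ and $\Gamma_{q_2}$ are divisible by $\lambda$.

Fix a sign. For $\nu\in S'$, the function $f_\nu=b_\pm|_{\Gamma_\nu}$ is a cocycle with values in $W_\pm$, and $f_{q_i}=0$. Let $H$ be the common kernel of $\epsilon$ and of $\psi_1,\psi_2,\kappa$ modulo $t\lambda^8$. We claim that
\[
\sum_{\nu\in S'}\langle f_\nu,\phi\rangle=0\qquad\text{if }\phi\in Z^1(\Gamma_{S'},W_\pm^*)\text{ and }\lambda\phi|_H=0.
\]
Let $\eta=(\chi\epsilon)^{\mp1}\bk$ be the character of $W_\pm^*$. If $\chi^{\pm1}\ne\bk$, choose $\gamma$ with $\eta(\gamma)-1$ a unit, and subtract a coboundary to get $\phi(\gamma)=0$. As $\Gamma/H$ is abelian, Lemma \ref{sah}(1) gives $\lambda\phi=0$.

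If $\chi^{\pm1}=\bk$, put $\gamma=\tau_{q_1}$. The cocycle $(\epsilon^{\mp1}-1)/\lambda$ vanishes on $H$, is orthogonal to every $f_\nu$, and is a unit at $\gamma$. Subtract a multiple of it to get $\phi(\gamma)=0$. Lemma \ref{sah}(1) now gives $\lambda^2\phi=0$. Moreover $\lambda\phi$ vanishes on each $\Gamma_{q_i}$, since the image of this group in $\Gamma/H$ is generated by $\gamma$.

In both cases $\phi$ takes values in $(W_\pm/\lambda^2)^*$, and $\langle f_\nu,\phi\rangle=\langle b'_\pm|_{\Gamma_\nu},\phi\rangle$ for all $\nu\in S'$. The claim follows by global reciprocity.

Apply Lemma \ref{duality}(1) to the pairs $(cg,\lambda)$ with $g\in H$. We get a cocycle $B_\pm$ with values in $W_\pm$, cohomologous to $f_\nu$ for $\nu\in S'$. Its further ramification occurs at places as in Lemma \ref{cprime} and is divisible by $\lambda$. So $B_\pm-b_\pm$ modulo $\lambda$ lies in $\Sha^1(\Gamma_{S'},W_\pm/\lambda)=0$, and we may assume $B_\pm\equiv b_\pm\pmod\lambda$. By adding $\lambda$ times the classes of Lemma \ref{duality}(2) with $g=c$, we arrange that every element of $\lambda W_\pm$ occurs as some $B_\pm(\tau_q)$. We use disjoint sets of new places for the two signs.

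The stated formula defines a homomorphism, because $\lambda^8\mid t$. At $\nu\in S$ it is conjugate to $\rho_0$. At $q_i$ it is conjugate to the reduction of $r=\mu^{1/2}\otimes(\epsilon^{1/2}\oplus\epsilon^{-1/2})$, which is smooth since $H^2(\Gamma_{q_i},\mathrm{ad}^0r\otimes E)=0$. At the other new places Lemma \ref{cprime} applies. Replace $S$ by $S'$.
\end{proof}

All global representations below are congruent to this $\rho$ modulo $t\lambda$. In particular they lift a gluing. For $j\le8$, their common adjoint module modulo $\lambda^j$ is
\[
M_j=W_+X_+\oplus W_0X_0\oplus W_-X_-,
\]
where from now on $W_+,W_0,W_-$ denote $\cO/\lambda^j$ with the characters $\chi\epsilon$, $1$, $(\chi\epsilon)^{-1}$. The next lemma corrects the off-diagonal entries once the diagonal is under control.

\begin{lem}\label{correction}
Let $t\lambda\mid y$ and $j\le8$, and let $\widetilde\rho:\Gamma_T\to\GL_2(\cO/y\lambda^j)$ have determinant $\mu$. For $\nu\in T$ let $r_\nu$ be a local representation of the kind allowed in a system, with
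\[
r_\nu\equiv(1+yf_\nu)\widetilde\rho\pmod{y\lambda^j},\qquad f_\nu\in\lambda Z^1(\Gamma_\nu,M_j).
\]
Suppose that the $X_0$-coordinates of the $f_\nu$ are the restrictions of one homomorphism $h_0:\Gamma_T\to W_0$. Then $(\widetilde\rho\bmod y,T,(r_\nu))$ has a $y$-modification which is a system modulo $y\lambda^j$, and whose new local lifts are special of defect $0$.
\end{lem}
\begin{proof}
Replacing $\widetilde\rho$ by $(1+yh_0X_0)\widetilde\rho$, we may assume that $f_\nu=f_{+,\nu}X_++f_{-,\nu}X_-$. Let $H$ be the common kernel of $\widetilde\rho$ and $\kappa$ modulo $y\lambda^j$. The character of $W_\pm^*$ is trivial on $c$ and takes the value $\zeta$. By Lemma \ref{sah}(2), a class in $H^1(\Gamma_T,W_\pm^*)$ which vanishes on $H$ is killed by $\lambda$. It is therefore orthogonal to the $f_{\pm,\nu}$.

Apply Lemma \ref{duality}(1) to the pairs $(cg,1)$ with $g\in H$. This gives global cocycles $h_\pm$ cohomologous to $f_{\pm,\nu}$ at $\nu\in T$, with disjoint sets of new ramified places. Take $\rho'=(1+y(h_+X_++h_-X_-))\widetilde\rho$, and use Lemma \ref{cprime} at the new places.
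\end{proof}

Let $U$ be the kernel of $\SL_2(\cO)\to\SL_2(\cO/t\lambda^2)$.

\begin{prop}\label{image}
The system of Proposition \ref{twist} has a $t\lambda$-modification modulo $t\lambda^8$ such that, in it and in all its successive $t\lambda$-modifications, $U$ is topologically generated by some of the elements $r_q(\tau_q)$ with $q\notin S$.
\end{prop}
\begin{proof}
Choose three units $w$ which are distinct modulo $\varpi$. The matrices $Y(w)$ form a basis of $\mathfrak{sl}_2(\cO)$. Write $(t\lambda^2)=(\varpi^n)$, and consider the finitely many elements
\[
1+t\lambda^2xY(w),\qquad x=[a]\varpi^i,\quad a\in k^\times,\quad0\le i<n.
\]
They generate the graded pieces of the congruence filtration of $U$ in degrees $n,\dots,2n-1$. Commutators generate the higher pieces, since $\mathfrak{sl}_2(k)$ is perfect. So these elements generate $U$ topologically, even if each is conjugated by a matrix congruent to $1$ modulo $\varpi$.

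For each pair $(x,w)$ choose a place $q$ with $\sigma_q$ close to $1$. By Lemma \ref{duality}(2) there is a homomorphism $h:\Gamma\to\cO/\lambda^7$, trivial at the places of $T$ and otherwise ramified only at these $q$, with $h(\tau_q)=xw$. Choose a special $r_q$ with
\[
r_q(\tau_q)=1+t\lambda^2xY(w),\qquad r_q(\sigma_q)\equiv1+t\lambda^2h(\sigma_q)w^{-1}Y(w)\pmod{t\lambda^8}.
\]
Apply Lemma \ref{correction} with $y=t\lambda$, $j=7$, $h_0=\lambda h$, $f_q=\lambda hw^{-1}Y(w)$, and $f_\nu=0$ for $\nu\in T$.
\end{proof}

\subsection{Lifting modulo $t\lambda^n$}

\begin{prop}\label{step}
Let $z=t\lambda^n$ with $n\ge8$. Consider a system modulo $z$ obtained from that of Proposition \ref{image} by successive $t\lambda$-modifications. It has a $z\lambda^{-3}$-modification which is a system modulo $z\lambda$, and whose new local lifts are unramified or special of defect at most $v(t\lambda^2)/v(\varpi)$.
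\end{prop}
\begin{proof}
We work with $j=4$. Using Lemma \ref{sha}, add unramified places to $T$ so that $\Sha^2(\Gamma_T,M_4)=0$. Then $\rho$ has a lift $\widetilde\rho$ modulo $z\lambda^4$ with determinant $\mu$. Write $r_\nu\equiv(1+zf_\nu)\widetilde\rho$ with $f_\nu\in Z^1(\Gamma_\nu,M_4)$, and let $f_{0,\nu}$ be the $X_0$-coordinate of $f_\nu$.

Let $H=\ker\kappa\cap\ker\mu$. By Proposition \ref{image}, $\rho(H)$ contains the image of $U$. Let $\Sigma$ be the set of pairs $(g,w)\in H\times\cO$ such that
\[
\rho(g)=1+xY,\qquad t\mid x\mid t\lambda^2,
\]
for some $x$, where $Y$ is $Y(w)$ or its transpose.

\emph{We claim that if $\phi\in Z^1(\Gamma_T,W_0^*)$ satisfies $w\phi(g)=0$ for all $(g,w)\in\Sigma$, then $\lambda^2\phi$ is a coboundary.}

Let $H_1$ be the group of $g\in H$ with
\[
\rho(g)\equiv1+t(\beta_+X_++\beta_-X_-)\pmod{t\lambda^2}
\]
for some $(\beta_+,\beta_-)\in(\cO/\lambda^2)^2$. Let $P$ be the group of pairs which occur, and let $P_\pm$ be its intersections with the two axes. The group $H_1$ contains the commutator subgroup of $\Gamma$, since the diagonal entries of $\rho$ are characters modulo $t\lambda^2$. The restriction of $\phi$ to $H_1$ is an equivariant homomorphism.

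The kernel of $H_1\to P$ is $H_2=H\cap\rho^{-1}(U)$. The elements $1+xY(w)$ with $x\in t\lambda^2\cO^\times$ and $w\in\cO^\times$ generate $U$, so their preimages generate $H_2$. Hence $\phi|_{H_2}=0$. If $g\in H_1$ maps to $(\beta,0)\ne0$, then some element of $gH_2$ has image $1+t\beta Y(\lambda^2)$ under $\rho$, so $\lambda^2\phi(g)=0$. The transpose deals with $(0,\beta)$. Thus $\lambda^2\phi|_{H_1}$ factors through $P/(P_++P_-)$.

This group is a subquotient of both $W_+$ and $W_-$, while $\Gamma$ acts on $W_0^*$ through $\bk$. Comparing composition factors over $\F_p[\Gamma]$ gives $\lambda^2\phi|_{H_1}=0$ unless $\chi=\bk=\chi^{-1}$. In that case, $P$ contains $\lambda(\cO/\lambda^2)^2$ by the last assertion of Proposition \ref{twist}, which modifications preserve. The image of $P$ modulo $\lambda$ is the image of $(b_+,b_-)$ on $\ker\chi$, since $c$ acts on the latter by $-1$ and $H_1$ contains all commutators. By Assumption \ref{assumption} this image is a product, so $P=P_++P_-$. In every case $\lambda^2\phi$ is a cocycle on an abelian group. Lemma \ref{sah}(1) with $\gamma=c$ proves the claim.

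By the claim and Lemma \ref{duality}(1), there is a homomorphism $h:\Gamma_{T\cup Q}\to W_0$ which restricts to $\lambda^2f_{0,\nu}$ for $\nu\in T$. Here each $q\in Q$ has $\sigma_q$ close to $g$ for some $(g,w)\in\Sigma$, and $h(\tau_q)=wu$ for some $u\in\cO$. Put $y=z\lambda^{-3}$, so that $y\lambda^4=z\lambda$. Suppose that $\rho(g)=1+xY(w)$; the transposed case is the same. For $\delta\in\cO$ put $w'=w+\delta y\lambda/x$. Since $n\ge8$, we have $w'\equiv w\pmod{\lambda^4}$. Choose a special $r_q$ with
\[
r_q(\sigma_q)\equiv1+xY(w')\pmod{z\lambda},\qquad r_q(\tau_q)=1+y\lambda uY(w').
\]
Then $r_q\equiv(1+yf_q)\widetilde\rho\pmod{z\lambda}$ with $f_q\in\lambda Z^1(\Gamma_q,M_4)$. The $X_0$-coordinate of $f_q$ is $\lambda h(\tau_q)$ at $\tau_q$. At $\sigma_q$ it is $\lambda\delta$ plus a multiple of $\lambda^3$ which does not depend on $\delta$. Choose $\delta$ so that it equals $\lambda h(\sigma_q)$.

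For $\nu\in T$ we have $r_\nu\equiv(1+y\lambda^3f_\nu)\widetilde\rho$. So Lemma \ref{correction} applies on $T\cup Q$ with $h_0=\lambda h$. The bound on the defect follows from $x\mid t\lambda^2$.
\end{proof}

Iterating Proposition \ref{step}, the representations and the conjugating matrices converge. We obtain the following.

\begin{thm}\label{infinite}
There is a lift $\rho_\infty:\Gamma\to\GL_2(\cO)$ of a gluing, with determinant $\mu$, such that:
\begin{enumerate}
\item at each $\nu\in S$ it is smooth, and above $p$ it is conjugate to the chosen local lift;
\item at each $\nu\notin S$ it is unramified or special, and the defects are bounded;
\item $\rho_\infty(\ker\kappa)$ contains $U$.
\end{enumerate}
\end{thm}

\section{Relative deformation theory}

\subsection{Selmer groups}

Let $\Lambda=\mathfrak{sl}_2(\cO)$ with the action $\Ad\rho_\infty$, and put $\Lambda_j=\Lambda/\varpi^j$. The trace form identifies $\Lambda_j^*$ with $\Lambda_j(1)$. Put $H_\infty=\ker\rho_\infty\cap\ker\kappa$.

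\begin{lem}\label{constant}
There is an integer $C\ge1$ such that the following hold for all $j$ and for $M=\Lambda_j$ or $\Lambda_j^*$.
\begin{enumerate}
\item $H^0(\Gamma,M)$ has length at most $C$.
\item If $\phi\in H^1(\Gamma,M)$ has order $\varpi^i$, then in any basis of $\cO^2$ each matrix entry of $\phi$ takes on $H_\infty$ a value of order at least $\varpi^{i-C}$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $U\times1$ is normal in the image $\Gamma/H_\infty$ of $(\rho_\infty,\kappa)$. By Lazard's comparison with Lie algebra cohomology \cite{Laz65} and Whitehead's lemmas, $H^i(U,\Lambda)$ is finite for $i\le2$. So $H^0(U,M)$ and $H^1(U,M)$ have bounded length. This gives (1), and by inflation-restriction it bounds the exponent of $H^1(\Gamma/H_\infty,M)$. The $\cO$-span of $\phi(H_\infty)$ is stable under $U$, and the span of $\Ad U$ has finite index in $\mathrm{End}_\cO(\Lambda)$. This gives (2).
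\end{proof}

Fix $m=6C+1$.

\begin{defn}
Let $r:\Gamma_\nu\to\GL_2(\cO)$ be congruent to $\rho_\infty$ modulo $\varpi^m$. A \emph{local condition of level $n_0$} for $r$ is a pair $(D,Z)$ as follows. The set $D\ni r$ is a compact set of representations with determinant $\mu$, congruent to $r$ modulo $\varpi^m$, and de Rham of the same Hodge type if $\nu\mid p$. The module $Z\subseteq Z^1(\Gamma_\nu,\Lambda_m)$ is free of rank $d_\nu$ over $\cO/\varpi^m$ and contains the coboundaries. For all $r'\in D$, $z\in Z$, and $n\ge n_0$, some element of $D$ is congruent to $(1+\varpi^nz)r'$ modulo $\varpi^{n+m}$.
\end{defn}

\begin{lem}\label{conditions}
A smooth $r$ has a local condition of some level. A special $r$ of defect $s$ has a local condition of level $s+m$.
\end{lem}
\begin{proof}
The first statement is contained in \cite[Proposition 4.7]{FKP21}. One takes for $D$ a small ball around $r$ in the analytic manifold of $\cO$-points of the lifting ring, and for $Z$ the reduction of the lattice of integral cocycles tangent to it.

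For the second, let $r=r_{x,x'}$. Let $z_1,z_2$ be the tame cocycles sending $(\sigma_\nu,\tau_\nu)$ to $(X_+,0)$ and $(0,X_+)$, and put
\[
z_3(g)=\varpi^{-s}\bigl(X_--\Ad r(g)X_-\bigr).
\]
By the definition of $s$, the cocycle $z_3$ is integral and non-zero modulo $\varpi\Lambda+\cO X_+$. So the span $Z$ of $z_1,z_2,z_3$ is free of rank $3$. It contains the coboundaries, since those of $X_+$ and $X_0$ take values in $\cO X_+$.

Let $D$ consist of the conjugates of $r_{y,y'}$ by $1+wX_-$, where $(y,y')\equiv(x,x')\pmod{\varpi^{s+m}}$ and $w\in\varpi^m\cO$. Changing $y$ and $y'$ by multiples of $\varpi^n$ realizes the multiples of $z_1$ and $z_2$. Changing $w$ by $a\varpi^{n-s}$ realizes $az_3$, with a quadratic error divisible by $\varpi^{2n-s}$. For $n\ge s+m$ this error vanishes modulo $\varpi^{n+m}$.
\end{proof}

Suppose that $\rho_\infty$ modulo $\varpi^m$ is unramified outside a finite set $T\supseteq S$, and that local conditions $(D_\nu,Z_\nu)$ are given for $\nu\in T$. For $j\le m$, let $L_{\nu,j}$ be the image of $Z_\nu$ in $H^1(\Gamma_\nu,\Lambda_j)$. These subgroups and their annihilators define Selmer groups $\Sel_j\subseteq H^1(\Gamma_T,\Lambda_j)$ and $\Sel_j^*\subseteq H^1(\Gamma_T,\Lambda_j^*)$.

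\begin{lem}\label{balance}
If $\Sel_m^*$ has an element of order $\varpi^m$, then $\varpi^{2C}\Sel_m\ne0$.
\end{lem}
\begin{proof}
Since $Z_\nu$ is free, its image in $Z^1(\Gamma_\nu,\Lambda_j)$ is free of rank $d_\nu$. The inclusion $\Lambda_j\to\Lambda_m$ identifies this image with $Z_\nu[\varpi^j]$. Thus $\len L_{\nu,j}-\len H^0(\Gamma_\nu,\Lambda_j)=j(d_\nu-3)$. As $\rho_\infty$ is totally odd, the local terms in the Greenberg--Wiles formula cancel, and
\[
|\len\Sel_j-\len\Sel_j^*|\le C.
\]
Suppose that $\varpi^j\Sel_m=0$ for $j=2C$. The image of $\Sel_m$ in $H^1(\Gamma_T,\Lambda_{m-j})$ then dies in $H^1(\Gamma_T,\Lambda_m)$, so it has length at most $C$. A class with trivial image is represented by a cocycle with values in $\Lambda_m[\varpi^j]$. Its restrictions lie in the modules $Z_\nu[\varpi^j]$, so it comes from $\Sel_j$. Hence $\len\Sel_m\le\len\Sel_j+C$.

The map $\Sel_j^*\to\Sel_m^*[\varpi^j]$ has kernel of length at most $C$. So the hypothesis gives $\len\Sel_m^*\ge\len\Sel_j^*-C+(m-j)$. Combining these inequalities gives $m-j\le4C$, a contradiction.
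\end{proof}

\subsection{Bounding the dual Selmer group}

By Theorem \ref{infinite} and Lemma \ref{conditions}, there is $n_0\ge m$ such that $\rho_\infty|_{\Gamma_\nu}$ has a local condition of level $n_0$ whenever $\nu\in S$ or $\rho_\infty$ ramifies at $\nu$. Fix $n_1\ge n_0+m$ with $\varpi^{n_1-m}\in t\m$. Let $T$ consist of $S$ and the places at which $\rho_\infty$ ramifies modulo $\varpi^{n_1}$.

\begin{prop}\label{kill}
We can add to $T$ finitely many places, at which $\rho_\infty$ modulo $\varpi^{n_1}$ has special lifts of defect $0$, so that $\varpi^{m-1}\Sel_m^*=0$ for the resulting local conditions.
\end{prop}
\begin{proof}
Suppose that $\phi^*\in\Sel_m^*$ has order $\varpi^m$. It suffices to find one place which lowers the length of $\Sel_m$. By Lemma \ref{balance}, some $\phi\in\Sel_m$ has order greater than $\varpi^{2C}$. Work in a basis with $\rho_\infty(c)=\diag(-1,1)$. A group is not a union of two proper subgroups. So by Lemma \ref{constant} there is $g\in H_\infty$ such that $\phi(g)_{11}$ has order greater than $\varpi^C$ and $\phi^*(g)_{21}$ has order at least $\varpi^{m-C}$. These entries are fixed by $c$, so they have the same values at $cg$ as at $g$.

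Let $\sigma_q$ be close to $cg$. Modulo $\varpi^{n_1}$, the representation $\rho_\infty|_{\Gamma_q}$ is the reduction of a special representation $r_{0,0}$ of defect $0$. The unramified classes in $H^1(\Gamma_q,\Lambda_m)$ form a free module of rank one, detected by the $(1,1)$ entry at $\sigma_q$. The group $L_{q,m}$ is free of rank one, generated by the ramified class $z_2$. Let $\Sel'$ be the Selmer group with the sum of these two conditions at $q$.

The dual Selmer group of $\Sel'$ is the subgroup of $\Sel_m^*$ on which the $(2,1)$ entry at $\sigma_q$ vanishes. It has colength at least $m-C$. The Greenberg--Wiles formula gives $\len\Sel'\le\len\Sel_m+C$. The new Selmer group is the subgroup of $\Sel'$ on which the $(1,1)$ entry at $\sigma_q$ vanishes. Since $\phi\in\Sel'$, it has colength greater than $C$.
\end{proof}

\begin{thm}\label{padic}
Under Assumption \ref{assumption}, the pair is realized by a finitely ramified representation which is regular above $p$ if and only if it has an admissible gluing. The representation can be chosen with determinant $\mu$ and with the Hodge--Tate weights of the given local lifts.
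\end{thm}
\begin{proof}
Necessity follows from Lemma \ref{lattices}. For sufficiency, take $T$ and the local conditions from Proposition \ref{kill}. Suppose that $n\ge n_1$ and that $\rho_n:\Gamma_T\to\GL_2(\cO/\varpi^n)$ has determinant $\mu$ and local lifts $r_\nu\in D_\nu$. For $n=n_1$ we take the reduction of $\rho_\infty$. Choose a set-theoretic lift $\widetilde\rho$ modulo $\varpi^{n+m}$ with determinant $\mu$, and write
\[
\widetilde\rho(g)\widetilde\rho(g')\widetilde\rho(gg')^{-1}=1+\varpi^n\xi(g,g'),\qquad\widetilde\rho|_{\Gamma_\nu}=(1+\varpi^nf_\nu)r_\nu.
\]
Then $\xi|_{\Gamma_\nu}=df_\nu$, so $(\xi,(f_\nu))$ defines a class in the compactly supported cohomology group $H^2_c(\Gamma_T,\Lambda_m)$. This group is dual to $H^1(\Gamma_T,\Lambda_m^*)$ \cite[\S5.4]{Nek06}. Its quotient by the image of $\bigoplus_\nu L_{\nu,m}$ is therefore dual to $\Sel_m^*$, and is killed by $\varpi^{m-1}$. So there are a cochain $h$ on $\Gamma_T$ and $z_\nu\in Z_\nu$ with
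\[
\varpi^{m-1}\xi=dh,\qquad\varpi^{m-1}f_\nu=h|_{\Gamma_\nu}+z_\nu.
\]
Put $n'=n-m+1$. Then $\rho_{n+1}=(1-\varpi^{n'}h)\widetilde\rho$ is a homomorphism modulo $\varpi^{n+1}$. Its restriction to $\Gamma_\nu$ is $(1+\varpi^{n'}z_\nu)r_\nu$, which lifts to an element of $D_\nu$ because $n'\ge n_0$.

Since $\rho_{n+1}\equiv\rho_n\pmod{\varpi^{n-m+1}}$, the sequence converges to a representation $\rho$ of $\Gamma_T$. Its local restrictions lie in the compact sets $D_\nu$, and $\rho\equiv\rho_\infty\pmod{t\m}$. By Lemma \ref{lattices} it realizes the pair.
\end{proof}

\section{$\GL_2$-representations over $\Q$}

From now on $F=\Q$. Put $\kappa_0=\kappa/[\bk]$, which is congruent to $1$ modulo $p$, and $\mu_0=[\chi]\kappa_0$. For $0<v(t)<1$, let $\rho_t$ be the gluing with $\psi_1=[\chi]$ and $\psi_2=1$. A \emph{good lift} of $\rho_t$ at $\ell$ is a local lift with determinant $\mu_0$, which is de Rham with weights $0,1$ if $\ell=p$. Conjugation by matrices congruent to $1$ modulo $t$ lets us change $b_\pm$ locally by coboundaries, and we do so freely.

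\subsection{Local lifts}

\begin{lem}\label{easy}
If $\ell$ satisfies (a) or (b), then every $\rho_t$ has a good lift at $\ell$.
\end{lem}
\begin{proof}
By local duality, $H^2(\Gamma_\ell,\cO([\chi]^{\pm1}\kappa_0))$ is $0$ or $\cO$, hence torsion-free. So $b_\pm$ lifts to a cocycle $\widetilde b_\pm$ with values in $\cO([\chi]^{\pm1}\kappa_0)$. If $b_-$, respectively $b_+$, vanishes on $\Gamma_\ell$, take
\[
\mat{[\chi]\kappa_0}{t\widetilde b_+}01,\qquad\text{respectively}\qquad\mat{[\chi]}0{t[\chi]\widetilde b_-}{\kappa_0}.
\]
For $\ell=p$ these are ordinary, hence de Rham. In case (b) with $\ell\ne p$, take an unramified lift. If $\ell=p$ and only (b) holds, then $\chi$ is trivial on $\Gamma_p$, and Frobenius acts by $1+t(b_+X_++b_-X_-)$ with $b_+b_-\ne0$. This is diagonalizable over $\overline\Z_p/t\m$. Lift the two unramified characters and multiply one of them by $\kappa_0$.
\end{proof}

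\begin{lem}\label{atp}
If $p$ satisfies (c), then $\rho_t$ has a good lift at $p$ for some $t$ with $v(t)=1/2$.
\end{lem}
\begin{proof}
We may assume that (a) fails. We use potentially Barsotti--Tate representations of tame cuspidal type, as in \cite{Sav05}. Let $k$ contain the values of $\chi$ and $b_\pm$, and put $\cO=W(k)$. Put $e=p^2-1$ and $L=\Q_{p^2}(\pi)$ with $\pi^e=-p$. Choose compatible $p$-power roots of $\pi$. Let $L_\infty$ be generated over $L$ by these roots, and $K_\infty$ over $\Q_p$ by their $e$-th powers. Then $\Gamma_p=\Gamma_L\Gamma_{K_\infty}$ and $\Gamma_L\cap\Gamma_{K_\infty}=\Gamma_{L_\infty}$.

Let $2\le a\le p-1$ and $\alpha\in\cO^\times$. For $(X,Y)=(1,-p)$ and $(-p,1)$, consider the \'etale $\varphi$-module over the $p$-adic completion of $\cO((z))$, with $\varphi(z)=z^p$, given by
\[
\varphi(e_1)=\alpha z^a(e_1+Ye_2),\qquad\varphi(e_2)=Xe_1+ze_2.
\]
The second arises from the first on replacing $e_2$ by $-pe_2$. So they give two adjacent lattices in a representation $V$ of $\Gamma_{K_\infty}$. Restriction to $\Gamma_{L_\infty}$ adjoins $u$ with $u^e=z$. In the basis $u^{-pa}e_1,u^{-a}e_2$, the matrix of $\varphi$ is
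\[
\mat{\alpha u^{a(p-1)}}X{\alpha Y}{u^{(p+1-a)(p-1)}},\qquad\text{with determinant }\alpha(u^e+p).
\]
We thus have Breuil--Kisin modules of height one. By \cite[Theorem 2.2.7]{Kis06}, the two lattices are Tate modules of $p$-divisible groups over $\cO_L$, and the weights are $0,1$. Restriction of crystalline representations from $\Gamma_L$ to $\Gamma_{L_\infty}$ is fully faithful \cite[Corollary 2.1.14]{Kis06}. Hence the action of $\Gamma_L$ is $\cO$-linear and is compatible with conjugation by $\Gamma_{K_\infty}$. The two actions combine to a de Rham action of $\Gamma_p$ which preserves both lattices.

Both reductions are non-split. Indeed, a splitting would give $f\in k((z))$ with
\[
1+\alpha z^af(z^p)=zf(z),\qquad\text{respectively}\qquad\alpha z^a+zf(z^p)=\alpha z^af(z).
\]
If $f$ has order $d$, the terms have orders $0,a+pd,1+d$, respectively $a,1+pd,a+d$. Since $2\le a\le p-1$, the minimum is always attained exactly once, which is impossible.

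The ratio of the two residual characters is $\bk^{\pm(a-1)}$ times an unramified character, which we can choose freely by varying $\alpha$. So a twist of $V$ by a Teichm\"uller character has the form $r=\smat AB{pC}D$ with $A\equiv\chi$ and $D\equiv1$, where $\overline B$ and $\chi^{-1}\overline C$ have non-zero classes. The character $\det r/\mu_0$ has finite image on inertia and takes values in $1+p\cO$. So it is unramified, and a further twist gives $\det r=\mu_0$.

Up to a tame twist, the two reductions are finite flat over the tame extension $L$. By Fontaine's ramification bound \cite[Th\'eor\`eme A]{Fon85}, they are not tr\`es ramifi\'e. The classes in $H^1(\Gamma_p,k(\chi^{\pm1}))$ which are not tr\`es ramifi\'e form a line. So we may assume $b_+=x\overline B$ and $\chi b_-=y\overline C$ with $x,y\in k^\times$. Put $t^2=p/[xy]$. Then $r$ is conjugate to $\smat A{t[x]B}{t[y]C}D$, which lifts $\rho_t$.
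\end{proof}

We next record constraints at a prime $\ell\ne p$. Let $r=\smat A{tB}{tC}D$ be a local lift of a gluing, so that $A$ and $D$ are characters modulo $t^2$. The eigenvalues of inertia are roots of unity. If $\chi$ is unramified at $\ell$, then $r$ is tame, and the relation $\sigma_\ell\tau_\ell\sigma_\ell^{-1}=\tau_\ell^\ell$ leaves three possibilities.
\begin{itemize}
\item $r(\tau_\ell)$ is not semisimple. Its eigenline is then stable, and the ratio of the characters on this line and on the quotient is $\kappa$.
\item $r(\tau_\ell)$ is semisimple and commutes with $r(\sigma_\ell)$.
\item $\ell\equiv-1\pmod p$, and $r(\sigma_\ell)$ interchanges the two eigenlines of $r(\tau_\ell)$.
\end{itemize}
If moreover $\ell\not\equiv1\pmod p$, then $\tau_\ell$ lies in the commutator subgroup of the tame quotient. In that case $\det r(\tau_\ell)=1$ and $A(\tau_\ell)\equiv D(\tau_\ell)\equiv1\pmod{t^2}$. We write $\mu_\infty$ for the group of roots of unity.

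\begin{lem}\label{minusone}
Let $\ell\in\Sigma_+\cap\Sigma_-$ with $\ell\equiv-1\pmod p$. If a gluing has a lift $r$ at $\ell$, then
\begin{equation}\tag{$*$}
4t^2b_+(\tau_\ell)b_-(\tau_\ell)\equiv(\xi-\xi^{-1})^2\pmod{t^2\m}
\end{equation}
for a $p$-power root of unity $\xi\ne1$ with $\xi^{\ell+1}=1$, and $r$ has trace zero on every Frobenius element. Conversely, if $(*)$ holds for such a $\xi$, then $\rho_t$ has a good lift at $\ell$.
\end{lem}
\begin{proof}
The character $\chi|_{\Gamma_\ell}=\bk$ is unramified and quadratic. The discriminant of $r(\tau_\ell)$ is congruent to the left side of $(*)$, so it is non-zero. The eigenvalues $\xi^{\pm1}$ are therefore distinct, and $\xi^\ell\ne\xi$ since $p\nmid\ell-1$. So we are in the third case above, which proves the first assertion.

Conversely, we may assume $b_\pm(\sigma_\ell)=0$. Let $a\equiv1\pmod p$ satisfy $a^2=-\mu_0(\sigma_\ell)$, and put $x=(\xi+\xi^{-1})/2$. By $(*)$ there are lifts $B,C$ of $b_+(\tau_\ell),b_-(\tau_\ell)$ with $t^2BC=x^2-1$. Put
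\[
r(\sigma_\ell)=\diag(-a,a),\qquad r(\tau_\ell)=\mat x{tB}{tC}x.
\]
Conjugation by $r(\sigma_\ell)$ sends $r(\tau_\ell)$ to $r(\tau_\ell)^{-1}=r(\tau_\ell)^\ell$, so this defines a good lift.
\end{proof}

\begin{lem}\label{weight}
Suppose that $\Sigma_+\cap\Sigma_-$ contains no prime congruent to $1$ modulo $p$, and that a gluing has local lifts at all $\ell\ne p$. Then $\psi_1$ and $\psi_2$, viewed as characters with values in $\overline\Z_p^\times/\mu_\infty(1+t\m)$, factor through $\kappa:\Gamma\to\Z_p^\times$.
\end{lem}
\begin{proof}
These characters have $p$-power order, so away from $p$ they can ramify only at primes $\ell\equiv1\pmod p$. There we may assume that $b_+$ or $b_-$ vanishes on inertia. If $g$ lies in inertia and $r(g)$ has eigenvalues $\zeta_1,\zeta_2$, then
\[
(A(g)-\zeta_1)(A(g)-\zeta_2)=-t^2B(g)C(g)\in t^2\m.
\]
So $A(g)\in\mu_\infty(1+t\m)$, and likewise for $D(g)$. Now apply the Kronecker--Weber theorem.
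\end{proof}

\subsection{Main results}

\begin{thm}\label{modular}
Under Assumption \ref{assumption}, the pair is realized by an eigenform if and only if it has an admissible gluing.
\end{thm}
\begin{proof}
For odd $p$, an irreducible, odd, finitely ramified representation $\Gamma\to\GL_2(\overline\Q_p)$ which is regular at $p$ is a Tate twist of the representation attached to a newform \cite{SW99,Pan22,Zha24}. Twisting by a power of $\kappa_0$ does not change the reductions. So Theorem \ref{padic} gives sufficiency, and also necessity for eigenforms of weight at least $2$.

Suppose that a form of weight one realizes the pair. The image of its representation is finite, with a normal abelian Sylow $p$-subgroup and cyclic quotient. By irreducibility this subgroup has exactly two eigenlines, so the representation is induced from a quadratic field. The field is imaginary. Otherwise the two lines would be the eigenlines of $c$, and an element interchanging them would have zero diagonal entries in the proof of Lemma \ref{lattices}. Multiply the inducing character by an algebraic character with distinct Hodge--Tate weights which is sufficiently close to $1$. This gives a regular lift of the same gluing.
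\end{proof}

\begin{thm}\label{positive}
If every prime satisfies (a), (b), or (c), then a newform of weight $2$ and Neben character $[\chi\bk^{-1}]$ realizes the pair.
\end{thm}
\begin{proof}
Assumption \ref{assumption} holds. Indeed, if it fails, then $p=3$, $\chi=\bk$, and both fields contain a cube root of a cube-free integer $u>1$. At a prime dividing $u$, the classes $b_\pm\in\Q^\times\otimes\overline\F_3$ both have non-zero valuation, contrary to (a), (b), and (c).

By Lemmas \ref{easy} and \ref{atp}, some $\rho_t$ has good lifts everywhere. Theorem \ref{padic} gives a representation with weights $0,1$ and determinant $[\chi\bk^{-1}]\kappa$. It is modular as in Theorem \ref{modular}.
\end{proof}

\begin{thm}\label{quadratic}
Let $\Sigma$ be the set of $\ell\in\Sigma_+\cap\Sigma_-$ with $\ell\equiv-1\pmod p$. For $\ell\in\Sigma$, let $\delta_\ell$ be the class of $b_+(\tau_\ell)b_-(\tau_\ell)$ in $\overline\F_p^\times/(\F_p^\times)^2$.
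\begin{enumerate}
\item If any representation realizes the pair, then $\delta_\ell$ is independent of $\ell\in\Sigma$.
\item Suppose that $\delta_\ell$ is independent of $\ell\in\Sigma$, that Assumption \ref{assumption} holds, and that every $\ell\not\equiv-1\pmod p$ satisfies (a) or (b). Then a newform of weight $2$ realizes the pair.
\item For every $p$ and $\chi$, there is a pair realized by no representation.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The roots of unity $\xi$ in $(*)$ all have $v(\xi-1)=v(t)$, so they have the same order. Since $(\xi^a-\xi^{-a})/(\xi-\xi^{-1})\equiv a\pmod\m$, the classes $\delta_\ell$ agree.

(2) Choose $t$ with $v(t)=1/(p-1)$ such that $(*)$ holds at each $\ell\in\Sigma$, for some $\xi$ of order $p$ depending on $\ell$. A prime $\ell\equiv-1\pmod p$ outside $\Sigma$ satisfies (a) or (b). Indeed, if (a) fails, then either $\chi|_{\Gamma_\ell}=1$ and all classes are unramified, or $\chi|_{\Gamma_\ell}=\bk$ and all non-zero classes are ramified. So $\rho_t$ has good lifts everywhere by Lemmas \ref{easy} and \ref{minusone}, and we conclude as before.

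(3) Choose two primes $\ell_1,\ell_2$ with Frobenius close to $c$. Lemma \ref{duality}(2) gives cocycles $h_{\pm,i}$ for $\chi^{\pm1}$ with $h_{\pm,i}(\tau_{\ell_j})$ equal to $1$ if $i=j$ and to $0$ otherwise. Take $b_+=h_{+,1}+h_{+,2}$ and $b_-=h_{-,1}+xh_{-,2}$, where $x\in\F_p^\times$ is not a square.
\end{proof}

The last criterion uses that $\psi_1$ and $\psi_2$ are global characters. Put $n_\ell=v(\ell^{p-1}-1)$.

\begin{thm}\label{cup}
Suppose that $\Sigma_+\cap\Sigma_-=\emptyset$, that $p$ satisfies (a), and that $\chi|_{\Gamma_p}\ne\bk^{\pm1}$. Let $\mathcal N$ be the set of $\ell\in\Sigma_+\cup\Sigma_-$ with $\ell\equiv1\pmod p$. Suppose that $\mathcal N\ne\emptyset$ and that $b_+\cup b_-\ne0$ on $\Gamma_\ell$ for every $\ell\in\mathcal N$. Put $n=\max_{\ell\in\mathcal N}n_\ell$. Then an eigenform realizes the pair if and only if one of $\Sigma_+,\Sigma_-$ contains no prime with $n_\ell\le n$.
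\end{thm}
\begin{proof}
The statement is symmetric in the two signs. Consider an admissible gluing and a lift $r$ at $\ell\in\Sigma_+$. Suppose first that $r(\tau_\ell)$ is not semisimple. Its nilpotent part has upper right entry of valuation $v(t)$ and lower left entry in $t\m$. So the stable line is spanned by $(1,x)$ with $x\in\m$, and
\[
A+txB=\kappa(D-txB),\qquad tC=x(A-D+txB).
\]
The first equation gives $\psi_1/\psi_2=\kappa$ on $\Gamma_\ell$.

If $\ell\in\mathcal N$, then $b_+$ and $b_-$ are independent homomorphisms on $\Gamma_\ell$. So $r(\sigma_\ell)$ and $r(\tau_\ell)$ do not commute, and $r(\tau_\ell)$ is not semisimple. Since $C(\sigma_\ell)$ is a unit, the equations give $v(t)>n_\ell$. By symmetry, $v(t)>n\ge1$. If $\ell\in\Sigma_+\setminus\mathcal N$, the discriminant of $r(\tau_\ell)$ lies in $t^2\m$. Its eigenvalues are therefore equal, and again it is not semisimple. Thus $\psi_1/\psi_2=\kappa^{\pm1}$ on $\Gamma_\ell$ for every $\ell\in\Sigma_\pm$.

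By Lemma \ref{weight}, $\psi_1/\psi_2$ defines a character $w:\Z_p^\times\to\overline\Z_p^\times/\mu_\infty(1+t\m)$ with $w(\ell)=\ell^{\pm1}$ for $\ell\in\Sigma_\pm$. If $n_\ell\le n$, the closed subgroup generated by $\ell$ contains $1+p^n$. If both $\Sigma_+$ and $\Sigma_-$ contained such a prime, we would get $(1+p^n)^2\in\mu_\infty(1+t\m)$. This contradicts $v(t)>n$.

Conversely, suppose that $n_\ell>n$ for all $\ell\in\Sigma_-$. Take $n<v(t)<n+1$, $\psi_1=[\chi]\kappa_0$, $\psi_2=1$, and $\mu=\mu_0$. At a prime where $b_-$ is trivial, use the upper triangular lift from Lemma \ref{easy}. At $\ell\in\mathcal N$, conjugate that lift by $1+xX_-$ with $x=t[b_-(\sigma_\ell)]/(\ell-1)\in\m$. At $\ell\in\Sigma_-$, the class $b_+$ is trivial and $\kappa_0\equiv1\pmod{t\m}$, so the lower triangular lift works. At the remaining primes $\ell\ne p$ the gluing is unramified. Finally, if $b_+$ is trivial at $p$, use a lower triangular lift with diagonal characters $[\chi]\kappa_0^{1-p^n}$ and $\kappa_0^{p^n}$. It exists since $\chi^{-1}\ne\bk$ on $\Gamma_p$, and it is ordinary and regular. Now apply Theorem \ref{modular}.
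\end{proof}

\subsection{The excluded case}

The obstruction below is a triple cubic residue symbol, of the kind studied in \cite{AMM18}.

\begin{thm}\label{sharp}
For $p=3$ and $\chi=\bk$, there is a pair which has an admissible gluing but is realized by no representation.
\end{thm}
\begin{proof}
Let $u,w_+\in Z^1(\Gamma,\F_3(\chi))$ be the Kummer cocycles of the real cube roots of $10$ and $17$. The class $u\cup w_+$ is locally trivial and $\Sha^2(\Gamma_{\{2,3,5,17\}},\F_3)=0$. So there is a cochain $\beta$ on this group with $d\beta=-u\cup w_+$. There is a commutator $g$ of elements of $\ker\chi$ with $u(g)=w_+(g)=0$ and $\beta(g)\ne0$. Choose $q$ with $\sigma_q$ close to $cg$. Then $q\equiv-1\pmod9$, the cocycles $u,w_+$ vanish on $\Gamma_q$, and $\beta(\sigma_q)\ne0$. Let $w_-$ be the Kummer cocycle of the real cube root of $q$. Choose $\theta\in\F_{27}\setminus\F_3$ and put
\[
b_\pm=u+\theta w_\pm.
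\]
The numbers $10,17,q$ are cubes in $\Q_3$, and every unit is a cube at a prime congruent to $-1$ modulo $3$. At $2,3,5,17$ we choose decomposition groups on which the locally trivial cocycles among $u,w_\pm$ vanish identically. Every prime other than $2$ and $5$ satisfies (a) or (b), and $\delta_2=\delta_5=1$. As in the proof of Theorem \ref{quadratic}(2), some $\rho_t$ is admissible.

Suppose that $\rho=\smat A{tB}{tC}D$ is a global lift of a gluing. After a twist, $\det\rho=[\chi]$. Lemma \ref{minusone} at $2$ gives $4t^2\equiv-3\pmod{t^2\m}$ and $A(\sigma_2)^2\equiv1\pmod{t^2}$. Since $2$ generates $\Z_3^\times$ topologically, Lemma \ref{weight} shows that $A$ takes values in $\mu_\infty(1+t\m)$. As $v(t)=1/2$, this product of groups is direct. Write $A=\epsilon(1+a)$, where $\epsilon$ is a character with values in $\mu_\infty$. View $a$ as a cochain with values in the $\F_3$-vector space $N=t\m/t^2\m$. Then $da=-t^2b_+\cup b_-$. Hence
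\[
\omega=u\cup a+t^2(u^2/2+\theta\beta)\cup b_-
\]
is a $2$-cocycle with values in $N(1)$, and its local invariants have sum zero.

At $3$ and $17$ we have $u=b_-=0$, so $\omega=0$. At $q$ we have $\omega=t^2\theta^2\beta\cup w_-$, with invariant $\pm t^2\theta^2$. At $\ell=2,5$ we have $b_\pm=u$, so $a-t^2u^2/2$ is a homomorphism, necessarily unramified. It vanishes on a Frobenius element $\sigma$ with $u(\sigma)=0$, because $\rho(\sigma)$ has trace zero and so $A(\sigma)^2\equiv1\pmod{t^2\m}$. Thus $a=t^2u^2/2$ on $\Gamma_\ell$, and the invariant lies in $t^2(\F_3+\theta\F_3)$. Since $\theta^2\notin\F_3+\theta\F_3$, we get a contradiction once we show that all other invariants vanish.

At any other prime $\ell$, the cochains $u,\beta,b_\pm$ are unramified. Write $\sigma,\tau$ for $\sigma_\ell,\tau_\ell$. The invariant vanishes if $a(\tau)=0$ or $u|_{\Gamma_\ell}=0$. If $\ell\equiv-1\pmod3$, the tame relation gives $a(\tau)=0$. So assume that $\ell\equiv1\pmod3$, that $u(\sigma)\ne0$, and that $\rho(\tau)$ is not scalar. Then $b_+(\sigma)b_-(\sigma)\in1+\theta\F_3+\theta^2\F_3$ is neither $0$ nor $-1$. Put $\delta=A(\sigma)-D(\sigma)$, which is congruent to $\epsilon(\sigma)-\epsilon(\sigma)^{-1}$ modulo $t\m$. The discriminant of $\rho(\sigma)$ is
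\[
\Delta=\delta^2+4t^2B(\sigma)C(\sigma).
\]
If $\epsilon(\sigma)^3=1$, then $\delta^2\equiv0$ or $4t^2$ modulo $t^2\m$, so $v(\Delta)=1$. Otherwise $v(\Delta)=2v(\delta)=2v(\epsilon(\sigma)-1)<1$. In neither case can the eigenvalues of $\rho(\sigma)$ have ratio $\ell$. So $\rho(\tau)$ commutes with $\rho(\sigma)$ and has distinct eigenvalues $\xi^{\pm1}$.

The trace-free part of $\rho(\tau)$ is $y$ times that of $\rho(\sigma)$, where $y=B(\tau)/B(\sigma)\in\m$. Thus $(\xi-\xi^{-1})^2=y^2\Delta$. The left side has valuation at most $1$, so we are in the case $v(\Delta)<1$. Then $v(\xi-1)>v(\epsilon(\sigma)-1)$, which forces $v(\xi-1)\ge3v(\delta)$ and $v(y)\ge2v(\delta)$. Finally,
\[
(A(\tau)-\xi)(A(\tau)-\xi^{-1})=-t^2y^2B(\sigma)C(\sigma).
\]
One factor has valuation at most $v(\xi-\xi^{-1})=v(y\delta)$, so the other is divisible by $t^2y/\delta\in t^2\m$. Hence $a(\tau)=0$.
\end{proof}

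\appendix
\section{Lemmas}

\begin{lem}\label{duality}
Let $T$ contain the places above $p$, and let $W$ be a $\Gamma_T$-module which is free of rank one over $\cO/y$.
\begin{enumerate}
\item Let $f_\nu\in H^1(\Gamma_\nu,W)$ for $\nu\in T$. Let $\Sigma$ be a set of pairs $(g,x)\in\Gamma\times\cO$ with $g$ acting trivially on $W^*$. Suppose that $\sum_\nu\langle f_\nu,\phi\rangle=0$ whenever $\phi\in Z^1(\Gamma_T,W^*)$ satisfies $x\phi(g)=0$ for all $(g,x)\in\Sigma$. Then there are finitely many $(g_i,x_i)\in\Sigma$ with the following property. For distinct places $q_i$ with $\sigma_{q_i}$ close to $g_i$, some $h\in H^1(\Gamma_{T\cup\{q_i\}},W)$ restricts to $f_\nu$ for $\nu\in T$ and has $h(\tau_{q_i})\in x_iW$.
\item Let $g=1$, or let $g=c$ and suppose that $c$ acts on $W$ by $-1$. If $\sigma_q$ is close to $g$ and $w\in W$, then some $h\in H^1(\Gamma_{T\cup q},W)$ is trivial at the places of $T$ and has $h(\tau_q)=w$.
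\end{enumerate}
\end{lem}
\begin{proof}
At the places in question, $\Gamma_q$ acts trivially on $W^*$. So evaluation at $\tau_q$ identifies the quotient of $H^1(\Gamma_q,W)$ by the unramified classes with $W$. The pairing of $h$ with an unramified $\phi$ is, up to a unit, the product of $h(\tau_q)$ and $\phi(\sigma_q)$. By Poitou--Tate duality, prescribed classes at $T$ and prescribed values at the $\tau_q$ come from a global class if and only if they are together orthogonal to $H^1(\Gamma_T,W^*)$.

In (1), the group $Z^1(\Gamma_T,W^*)$ is finite and $\cO/y$ is self-injective. So the form $\phi\mapsto\sum_\nu\langle f_\nu,\phi\rangle$ is a linear combination of finitely many of the forms $\phi\mapsto x\phi(g)$, which gives the required values. In (2), every cocycle $\phi$ has $\phi(g)=0$.
\end{proof}

\begin{lem}\label{sah}
Let $\phi$ be a cocycle on a group $G$ with values in $(\cO/y)(\eta)$, and let $\gamma\in G$.
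\begin{enumerate}
\item If $G$ is abelian, then $(\eta(\gamma)-1)\phi(g)=(\eta(g)-1)\phi(\gamma)$ for all $g$. In particular $\eta(\gamma)-1$ kills the class of $\phi$.
\item Let $G$ be the image of $(\rho,\kappa)$ modulo a power of $\varpi$, where $\rho$ reduces to $\chi\oplus1$. If $\eta(c)=1$, then $\eta(\gamma)-1$ kills the class of $\phi$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), expand $\phi(\gamma g)=\phi(g\gamma)$. In (2), each conjugate of $c$ is an involution on which $\eta$ is trivial, so $\phi$ vanishes on it. Hence $\phi$ and $\eta$ factor through $G/N$, where $N$ is the normal subgroup generated by $c$. By (1), it suffices to show that $G/N$ is abelian.

The commutator subgroup of $G$ is a $p$-group. For $g\in G$, the element $x=cgcg^{-1}\in N$ therefore has odd order, and it is inverted by $c$. Let $w$ be the power of $x$ with $w^2=x$. Then $w^{-1}cw=gcg^{-1}$, so $wg$ centralizes $c$. Thus the centralizer of $c$ maps onto $G/N$. It is abelian, because $\rho(c)$ has distinct eigenvalues modulo $\varpi$.
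\end{proof}

\begin{lem}\label{sha}
Let $W$ be a finite $\cO[\Gamma]$-module such that $\Gamma$ acts on $W\oplus W^*$ through a group $G$ with cyclic Sylow $p$-subgroups. Then $\Sha^1(\Gamma_T,W)=\Sha^2(\Gamma_T,W)=0$ for all sufficiently large $T$.
\end{lem}
\begin{proof}
By the Chebotarev density theorem, a class which is trivial at every place is inflated from $G$ and vanishes on all its cyclic subgroups. So it is zero. The groups $\Sha^1(\Gamma_T,W)$ are finite and decrease with $T$, hence they vanish for large $T$. The same holds for $W^*$, and $\Sha^2(\Gamma_T,W)$ is dual to $\Sha^1(\Gamma_T,W^*)$.
\end{proof}

\end{document}
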